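# The Scalar MSW Effect with Arbitrary Couplings: Compact oscillation formulas with the full charged-current potential and proven error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compact formulas for neutrino oscillations with scalar non-standard interactions (SNSI) were recently obtained by Jacobi diagonalization. They allow one diagonal coupling at a time, and for $\delta m_{\mu\mu}$ and $\delta m_{\tau\tau}$ they omit the charged-current potential $A_{CC}$ or add it as a correction. We remove both restrictions. An energy-dependent choice of the 2–3 rotation gives closed-form mappings for all six PDG oscillation parameters, for any SNSI matrix and any $A_{CC}$. The error in the probabilities is of third order in a small parameter, and we prove a bound on it that is uniform in $A_{CC}$. For normal ordering with $m_1=0$ and any Hermitian SNSI matrix of norm up to 2.6 meV, the error is below $7\times10^{-5}$ in every channel at JUNO, Hyper-Kamiokande, ESSnuSB and DUNE. Repeating one step makes the formulas converge quadratically for every three-flavor Hamiltonian. Finally, we derive exact three-flavor conditions for the MSW and scalar MSW resonances.

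## 1 Introduction

A scalar field that couples to neutrinos and to ordinary fermions adds a density-dependent term $\delta M$ to the neutrino mass matrix [1]. At long-baseline experiments this term acts together with the standard matter potential. Formulas that show their combined effect on the mixing angles and mass splittings are therefore needed.

Exact formulas follow from the roots of a cubic, both for standard matter [2] and with new interactions [3], but their parameter dependence is hard to read. Expansions to first order in the scalar couplings are available [4, 5], but they cannot describe resonances driven by those couplings. The Jacobi method gives compact mappings that remain valid through resonances. It is well developed for standard matter [6–8] and has been applied to vector interactions [9, 10].

Choubey and Lund [11] recently applied this method to each diagonal SNSI coupling, using a separate parameterization of the mixing matrix in each case. They identified energy-independent resonances, the scalar MSW (SMSW) effect, extending their earlier work on $\delta m_{ee}$ [12]. Their construction requires that only one diagonal element be affected by matter. For $\delta m_{\mu\mu}$ and $\delta m_{\tau\tau}$ they must therefore drop $A_{CC}$, and they report relative errors at the 100% level for DUNE. Their corrections in $A_{CC}$ help at lower energies but do not repair this case.

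In this work we treat an arbitrary $\delta M$ together with $A_{CC}$. We first diagonalize the $\mu$–$\tau$ block, as Agarwalla, Das, Masud and Swain did for real vector couplings [10]. That step alone leaves a first-order error. We then add a 2–3 rotation, chosen so that the neglected element drops to third order while the result keeps the PDG form.

Higher accuracy has previously been reached for standard matter by further rotations [13], or by Newton iteration of an eigenvalue [14]. Our refinement step is a rational iteration of the Bunch–Nielsen–Sorensen type, whose quadratic convergence is known in numerical linear algebra [15, 16]. What we add are the closed-form mappings for general couplings, explicit bounds on the resulting probabilities, and exact resonance conditions.

The article is organized as follows. Sec. 2 introduces the auxiliary basis, and Sec. 3 derives the mappings. Sec. 4 treats the resonances, Sec. 5 gives the error bounds, and Sec. 6 concludes. The appendices contain the proofs.

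## 2 The Auxiliary Basis for General Scalar Interactions

For constant density, the Hamiltonian is $\mathcal H/2E$ with

$$
\mathcal H=K+\mathrm{diag}(A_{CC},0,0),\qquad K=\mathcal M\mathcal M^\dagger,\qquad \mathcal M=UMU^\dagger+\delta M. \tag{2.1}
$$

Here $M=\mathrm{diag}(m_1,m_2,m_3)$ and $A_{CC}=2\sqrt2G_FN_eE$. For antineutrinos, $K\to K^*$ and $A_{CC}\to-A_{CC}$. The matrix $\delta M$ is arbitrary. For example, with all three real diagonal couplings present,

$$
K_{\alpha\beta}=\sum_iU_{\alpha i}U^*_{\beta i}\,(m_i+\delta m_{\alpha\alpha})(m_i+\delta m_{\beta\beta}). \tag{2.2}
$$

We use the PDG form $U=R_{23}U_\delta R_{13}U_\delta^\dagger R_{12}$, where $U_\delta=\mathrm{diag}(1,1,e^{i\delta})$ and each rotation has $+\sin\theta$ above the diagonal.

The potential commutes with every unitary transformation of the $\mu$–$\tau$ plane. We use this freedom to diagonalize the $\mu$–$\tau$ block of $K$, with the scalar couplings included.

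Fix a sign $\sigma=\pm1$. For moderate couplings the natural choice is $+1$ for normal ordering and $-1$ for inverted ordering. Rephase $\nu_\tau$ so that $K_{\mu\tau}=\sigma|K_{\mu\tau}|$, and define

$$
\Delta=\sigma\sqrt{(K_{\tau\tau}-K_{\mu\mu})^2+4K_{\mu\tau}^2},\qquad d=\tfrac12(K_{\mu\mu}+K_{\tau\tau}+\Delta), \tag{2.3}
$$

$$
\Delta\cos2\vartheta=K_{\tau\tau}-K_{\mu\mu},\qquad \Delta\sin2\vartheta=2K_{\mu\tau}. \tag{2.4}
$$

The rotation $R_{23}(\vartheta)$ brings the block to $\mathrm{diag}(d-\Delta,d)$. The couplings of $\nu_e$ to these two levels are

$$
b_se^{i\chi_s}=K_{e\mu}\cos\vartheta-K_{e\tau}\sin\vartheta,\qquad b_ae^{i\chi_a}=K_{e\mu}\sin\vartheta+K_{e\tau}\cos\vartheta. \tag{2.5}
$$

We choose the phases so that $b_s\ge0$ and $\sigma b_a\ge0$, and set $\delta_0=\chi_s-\chi_a$. After an unobservable rephasing of the flavor states, the auxiliary basis $U_a=R_{23}(\vartheta)U_{\delta_0}$ gives

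$$
\mathcal H'=U_a^\dagger\mathcal HU_a-d=\begin{pmatrix}h&b_s&b_a\\ b_s&-\Delta&0\\ b_a&0&0\end{pmatrix},\qquad h=A_{CC}+K_{ee}-d. \tag{2.6}
$$

No approximation has been made, and only $h$ depends on the energy. For $\delta M=0$, $b_s$ is of the order of the solar splitting and $\Delta$ is of the order of the atmospheric splitting. We assume $b_a\ne0$, since otherwise one level decouples and a single rotation solves the problem.

## 3 Generalizing the Jacobi Diagonalization Method

### 3.1 The rotations

We first apply $R_{23}(\varphi)$ to $\mathcal H'$, leaving $\varphi$ free for the moment. This gives

$$
\begin{pmatrix}h&\gamma&\beta\\ \gamma&-\Delta\cos^2\varphi&-\Delta\sin\varphi\cos\varphi\\ \beta&-\Delta\sin\varphi\cos\varphi&-p\end{pmatrix}, \tag{3.1}
$$

where

$$
\beta=b_a\cos\varphi+b_s\sin\varphi,\qquad \gamma=b_s\cos\varphi-b_a\sin\varphi,\qquad p=\Delta\sin^2\varphi. \tag{3.2}
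$$

Next we remove the 1–3 element with $R_{13}(\theta_{13}^{\rm eff})$. Write $s=\sin\theta_{13}^{\rm eff}$, $c=\cos\theta_{13}^{\rm eff}$ and

$$
\Omega=\sigma\sqrt{(h+p)^2+4\beta^2},\qquad u'=\tfrac12(h-p+\Omega). \tag{3.3}
$$

The Hamiltonian becomes

$$
\mathcal H''=\begin{pmatrix}u'-\Omega&c\gamma+s\Delta\sin\varphi\cos\varphi&0\\ c\gamma+s\Delta\sin\varphi\cos\varphi&-\Delta\cos^2\varphi&\epsilon\\ 0&\epsilon&u'\end{pmatrix}, \tag{3.4}
$$

with

$$
\epsilon=s\gamma-c\Delta\sin\varphi\cos\varphi. \tag{3.5}
$$

Dropping $\epsilon$ is our only approximation. A 1–2 rotation then completes the diagonalization.

The element $\epsilon$ shifts the eigenvalues at second order, but it rotates the eigenvectors at first order. It must therefore be made as small as possible. The choice $\varphi=0$, which corresponds to the scheme of Ref. [10], leaves $\epsilon=sb_s$.

### 3.2 The choice of $\varphi$

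Let $u_*$ be the largest eigenvalue of $\mathcal H'$ for $\sigma=+1$, and the smallest for $\sigma=-1$. It obeys

$$
u_*=h+\frac{b_s^2}{u_*+\Delta}+\frac{b_a^2}{u_*}, \tag{3.6}
$$

and its eigenvector is proportional to $\big(1,\ b_s/(u_*+\Delta),\ b_a/u_*\big)$. We align the third axis with the last two components of this vector, using an estimate $u$ of $u_*$:

$$
\tan\varphi=\frac{b_s\,u}{b_a\,(u+\Delta)},\qquad |\varphi|<\frac\pi2. \tag{3.7}
$$

For $u=u_*$ the element $\epsilon$ vanishes exactly.

To obtain a closed form, we either linearize the $b_s^2$ term of Eq. (3.6) about $u_*=0$ or drop it. Both options lead to

$$
u_0=\frac{h+tb_s+\sigma\sqrt{(h+tb_s)^2+4(1+t^2)b_a^2}}{2(1+t^2)}, \tag{3.8}
$$

and each has its own small parameter $\kappa$:

$$
\text{(i)}\quad t=\frac{b_s}{\Delta},\quad \kappa=\frac{b_s}{|\Delta|};\qquad\qquad \text{(ii)}\quad t=0,\quad \kappa=\frac{b_s}{|b_a|}. \tag{3.9}
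$$

We require $\kappa\le1$. This can always be arranged, because reversing $\sigma$ exchanges $b_s$ and $|b_a|$. Option (i) is the relevant one for terrestrial experiments, and option (ii) covers couplings large enough to remove the mass hierarchy.

The closed-form result uses $u=u_0$. If more accuracy is wanted, the value $u'$ of Eq. (3.3) can be inserted back into Eq. (3.7). We write $u_k$ for the estimate after $k$ such refinements.

### 3.3 Effective parameter mappings

Collecting the rotations gives the mixing matrix $R_{23}(\vartheta)U_{\delta_0}R_{23}(\varphi)R_{13}R_{12}$. The first three factors act only in the $\mu$–$\tau$ plane. Their product $W$ equals $R_{23}(\theta_{23}^{\rm eff})U_{\delta^{\rm eff}}$ up to diagonal phases on the left.

These phases cancel in $W^\dagger\sigma_zW$, where $\sigma_{x,y,z}$ are the Pauli matrices of that plane. For $W=R_{23}(\theta)U_\delta$,

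$$
W^\dagger\sigma_zW=\cos2\theta\,\sigma_z+\sin2\theta\,(\cos\delta\,\sigma_x-\sin\delta\,\sigma_y).
$$

The factor $R_{23}(\varphi)$ rotates the $z$ and $x$ components by $2\varphi$, which determines $\theta_{23}^{\rm eff}$ and $\delta^{\rm eff}$. The other parameters follow from Eqs. (3.1) and (3.4). We thus arrive at the mappings

$$
\cos2\theta_{13}^{\rm eff}=-\frac{h+p}{\Omega},\qquad \sin2\theta_{13}^{\rm eff}=\frac{2\beta}{\Omega}, \tag{3.10}
$$

$$
\Delta m_{21}^{2,\rm eff}\cos2\theta_{12}^{\rm eff}=\Omega-u'-\Delta\cos^2\varphi, \tag{3.11}
$$

$$
\Delta m_{21}^{2,\rm eff}\sin2\theta_{12}^{\rm eff}=2c\gamma+s\Delta\sin2\varphi, \tag{3.12}
$$

$$
\Delta m_{31}^{2,\rm eff}=\Omega+\Delta m_{21}^{2,\rm eff}\sin^2\theta_{12}^{\rm eff}, \tag{3.13}
$$

$$
\cos2\theta_{23}^{\rm eff}=\cos2\vartheta\cos2\varphi-\sin2\vartheta\sin2\varphi\cos\delta_0, \tag{3.14}
$$

$$
\sin2\theta_{23}^{\rm eff}\,e^{i\delta^{\rm eff}}=\cos2\vartheta\sin2\varphi+\sin2\vartheta\,(\cos2\varphi\cos\delta_0+i\sin\delta_0). \tag{3.15}
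$$

We take $\Delta m_{21}^{2,\rm eff}\ge0$ and all three angles in $[0,\pi/2]$. Inserting these parameters in the vacuum oscillation formula gives all nine probabilities.

The same expressions apply to every coupling, and no change of parameterization is needed. The imaginary part of Eq. (3.15) shows that $\sin2\theta_{23}^{\rm eff}\sin\delta^{\rm eff}$ does not depend on $A_{CC}$, which is Toshev's identity [17]. The derivation uses only the hermiticity of $K$, so vector interactions can be included by adding them to $K$.

## 4 Exact Resonance Conditions

Several definitions of a three-flavor resonance are in use [18]. We define the atmospheric and solar resonances by $|U_{e3}|^2=1/2$ and $|U_{e1}|=|U_{e2}|$, where $U$ is now the exact mixing matrix in matter and state 3 has eigenvalue $u_*$. These are the points where $\theta_{13}$ and $\theta_{12}$ equal $\pi/4$. In this section $b_s$ and $\Delta$ are nonzero.

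### 4.1 The MSW effect for arbitrary $\delta M$

Solving the two conditions with the eigenvectors of Eq. (2.6) gives the following results, as shown in App. C.

The atmospheric resonance occurs at exactly one value of the potential,

$$
A_{CC}^{13}=d-K_{ee}-\Delta\sin^2\varphi_r,\qquad \frac{b_s}{\sin\varphi_r}-\frac{|b_a|}{\cos\varphi_r}=|\Delta|, \tag{4.1}
$$

with $0<\varphi_r<\pi/2$. The last term in $A_{CC}^{13}$ is at most $b_s^2/|\Delta|$ in magnitude.

If $|b_a|>b_s$, the solar resonance also occurs at exactly one value,

$$
A_{CC}^{12}=d-K_{ee}-\Delta\cos2\psi+\frac{\Delta\,|b_a|}{b_s\cot\psi-|b_a|}, \tag{4.2}
$$

where $\psi$ is the unique solution in $(0,\pi/4)$ of

$$
\frac{2b_s|b_a|}{\sin2\psi}-\frac{b_a^2-b_s^2}{\cos2\psi}=\Delta^2. \tag{4.3}
$$

This point is also the global minimum of the solar splitting as a function of $A_{CC}$. Expanding in $b_s$ gives

$$
A_{CC}^{12}=d-\Delta-K_{ee}+\frac{b_a^2}{\Delta}\left(1+\frac{3b_s^2}{\Delta^2+b_a^2}\right)+O(b_s^4). \tag{4.4}
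$$

Eqs. (4.1) and (4.2) describe how any scalar coupling moves the MSW resonances. Ref. [11] gave this shift only for $\delta m_{ee}$, and only approximately.

### 4.2 The scalar MSW effect

Now take $A_{CC}=0$ and let $\delta M$ be Hermitian. Then $\mathcal H=\mathcal M^2$ is diagonalized by the eigenvectors of $\mathcal M$. A diagonal coupling $\delta m_{\alpha\alpha}$ enters $\mathcal M$ linearly, exactly as $A_{CC}$ enters $\mathcal H$. The SMSW problem is therefore an MSW problem under the replacement

$$
K\to\mathcal M\big|_{\delta m_{\alpha\alpha}=0},\qquad \nu_e\to\nu_\alpha,\qquad A_{CC}\to\delta m_{\alpha\alpha}, \tag{4.5}
$$

with the states labeled by the order of the signed eigenvalues of $\mathcal M$.

Eqs. (4.1)–(4.3) then give the exact values of $\delta m_{\alpha\alpha}$ at which $|U_{\alpha3}|^2=1/2$ and $|U_{\alpha1}|=|U_{\alpha2}|$. These are the two SMSW resonances of Ref. [11]. The other scalar couplings may take any values for which the hypotheses of Sec. 4.1 hold.

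This also settles a case in which the closed-form condition of Ref. [11] fails. Its solar resonance for $\delta m_{\mu\mu}$ contains the square root of

$$
\left(m_1\sin^2\theta_{12}^\mu+m_2\cos^2\theta_{12}^\mu\right)^2-\frac{\Delta m_{21}^2\cos2\theta_{12}^\mu}{\cos^2\theta_{23}^\mu}.
$$

For $m_1=0$ and the angles $\theta_{12}^\mu=27.08^\circ$, $\theta_{23}^\mu=42.7^\circ$ used there, this equals $(0.63-1.08)\Delta m_{21}^2<0$, so there is no real solution. The authors caution that their simplification is unreliable at small $m_1$. App. B shows that $|b_a|>b_s>0$ at this point. The resonance therefore exists, is unique, and is given by Eq. (4.2).

## 5 Accuracy

### 5.1 A bound for all couplings

Let $S=e^{-i\mathcal HL/2E}$, and let $S^{\rm eff}$ be the evolution operator with $\epsilon$ dropped. Define

$$
q_k=\left(\frac{\kappa^2}{1+\kappa^2}\right)^{2^k}\le2^{-2^k}. \tag{5.1}
$$

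App. A bounds $\epsilon$ and the gap between state 3 and the other two states. The result is that, after $k\ge0$ refinements, the operator norm of the error obeys

$$
\|S-S^{\rm eff}\|\le\mathcal E_k=\frac{\kappa\,q_k}{1-q_k}\left(2+q_k\frac{b_sL}{2E}\right). \tag{5.2}
$$

In every channel this implies

$$
|\Delta P_{\alpha\beta}|\le\mathcal E_k,\qquad |\Delta P_{\alpha\beta}|\le2\sqrt{P_{\alpha\beta}}\,\mathcal E_k+\mathcal E_k^2. \tag{5.3}
$$

In particular, the closed-form mappings ($k=0$) satisfy

$$
\boxed{\ |\Delta P_{\alpha\beta}|\le\kappa^3\left(2+\kappa^2\frac{b_sL}{2E}\right)\ } \tag{5.4}
$$

These bounds hold for every $\delta M$, every mass spectrum and every $A_{CC}$, including at the resonances. Successive refinements replace $\kappa^3$ by $\kappa^5$, $\kappa^9$, and so on. By Eq. (5.1), the convergence is quadratic even in the worst case $\kappa=1$.

For option (i) and $k=0$, one may replace $\mathcal E_0$ by

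$$
\mathcal E_0'=(\kappa s)^3\left(2+\kappa^2s^3\frac{b_sL}{8E}\right). \tag{5.5}
$$

This is much smaller below the atmospheric resonance, where $s=\sin\theta_{13}^{\rm eff}$ is small.

### 5.2 Application to experiments

Ref. [11] uses a single coupling of size up to 2.6 meV in its comparison of experiments, with a massless lightest neutrino. We allow any Hermitian $\delta M$ with $\|\delta M\|\le2.6$ meV, which includes those benchmarks. The vacuum parameters are from NuFit 6.0 [19]:

- $\Delta m_{21}^2=7.49\times10^{-5}\,{\rm eV}^2$;
- $\Delta m_{31}^2=2.513\times10^{-3}\,{\rm eV}^2$ and $\theta_{13}=8.56^\circ$ for normal ordering;
- $\Delta m_{32}^2=-2.484\times10^{-3}\,{\rm eV}^2$ and $\theta_{13}=8.59^\circ$ for inverted ordering.

App. B bounds $\kappa$, $b_s$ and $s$ over this whole set of couplings. The resulting limits are shown in Tab. 1. They follow from the inequalities by arithmetic and involve no numerical diagonalization.

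**Table 1.** Upper bounds on $\|S-S^{\rm eff}\|$, and hence on $|\Delta P_{\alpha\beta}|$, for option (i) and $L/E\le3\times10^4$ km/GeV. This range covers JUNO and the long-baseline experiments. The condition on $A_{CC}$ in the second row corresponds to $E\le1$ GeV at $\rho=2.6\,{\rm g/cm^3}$.

| | Normal ordering | Inverted ordering |
|---|---|---|
| Closed form, any $A_{CC}$ | $7\times10^{-5}$ | $9\times10^{-3}$ |
| Closed form, $\lvert A_{CC}\rvert\le2\times10^{-4}\,{\rm eV}^2$ | $2\times10^{-6}$ | $5\times10^{-4}$ |
| One refinement, any $A_{CC}$ | $7\times10^{-8}$ | $2\times10^{-4}$ |
| Two refinements, any $A_{CC}$ | $8\times10^{-14}$ | $8\times10^{-8}$ |

Consider normal ordering and $P_{\alpha\beta}\ge0.01$. By Eq. (5.3), the relative error of the closed form is below 0.15% at all DUNE energies. Ref. [11] reports errors at the level of 1% there for $\delta m_{ee}$, and 100% for $\delta m_{\mu\mu}$ and $\delta m_{\tau\tau}$. Below 1 GeV our bound is 0.005%, compared with the 0.1%–1% reported there after corrections.

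The guarantee is weaker for inverted ordering, because a general $\delta M$ can strongly split the two heavy states. In that case one refinement is advisable.

## 6 Discussion and Conclusion

We have derived effective PDG parameters, Eqs. (3.10)–(3.15), for an arbitrary scalar interaction together with the full charged-current potential. The restriction to one matter-dependent element disappears once the auxiliary basis is built from $K$ rather than from the vacuum mixing matrix. One further rotation, fixed by a quadratic equation, lowers the error from first to third order. Eq. (5.2) bounds that error for all couplings.

The same basis gives exact conditions for the atmospheric and solar resonances. Since a diagonal scalar coupling is linear in the mass matrix, these conditions also describe the SMSW effect exactly.

Our results assume constant density, and we make no claim about computational speed relative to dedicated codes such as Ref. [14]. When $\kappa$ approaches one, the bound on the closed form is uninformative and a few refinements are required.

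## A Proof of the Error Bound

Let $Z=\mathrm{diag}(1,-1,1)$. The map $\mathcal H'\to-Z\mathcal H'Z$ reverses the signs of $h,\Delta,b_a,t,u,\varphi$ and $\Omega$, and leaves $\kappa$, $s$ and $\epsilon$ unchanged. We may therefore take $\sigma=+1$. For $x>0$ define

$$
\Sigma(x)=\frac{b_s^2}{x+\Delta}+\frac{b_a^2}{x},\qquad F(x)=x-h-\Sigma(x).
$$

The function $F$ is increasing, and its only positive zero is $u_*$. By Cauchy interlacing, the other eigenvalues obey $\lambda_1\le-\Delta\le\lambda_2\le0$. We measure the error of an estimate $u$ by $r=1-u/u_*$.

### A.1 The starting value

For option (i), $u_0$ is the positive zero of $F_0(x)=(1+t^2)x-h-tb_s-b_a^2/x$, and

$$
F_0(x)-F(x)=\frac{\kappa^2x^2}{x+\Delta}. \tag{A.1}
$$

Evaluating this at $u_*$ and using $F_0'\ge1+\kappa^2$ gives

$$
0\le r_0\le q_0\,\frac{u_*}{u_*+\Delta}. \tag{A.2}
$$

For option (ii), subtracting the equations for $u_0$ and $u_*$ gives

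$$
(u_*-u_0)\left(1+\frac{b_a^2}{u_0u_*}\right)=\frac{b_s^2}{u_*+\Delta}\le\frac{b_s^2}{u_*}.
$$

Hence $0\le u_*-u_0\le\kappa^2u_0$, which means $0\le r_0\le q_0$.

### A.2 One refinement

Let $0<u\le u_*$. By Eq. (3.7) there is an $N>0$ such that $b_s=N(u+\Delta)\sin\varphi$ and $b_a=Nu\cos\varphi$. It follows that

$$
\beta=N(u+p),\qquad \gamma=N\Delta\sin\varphi\cos\varphi. \tag{A.3}
$$

The value $u'$ is the zero on $x>-p$ of the increasing function $F_\varphi(x)=x-h-\beta^2/(x+p)$. We apply the identity

$$
\frac{(u+a)^2}{x+a}=(x+a)-2(x-u)+\frac{(x-u)^2}{x+a}
$$

with $a=\Delta,0,p$, and find

$$
F_\varphi(x)-F(x)=\frac{N^2(x-u)^2\,p\,\Delta\cos^2\varphi}{x(x+\Delta)(x+p)}\ge0. \tag{A.4}
$$

Thus $F_\varphi(u)=F(u)\le0\le F_\varphi(u_*)$, and so $u\le u'\le u_*$.

Put $D=u_*-u$ and $D'=u_*-u'$. Then

$$
\frac{D'\beta^2}{(u_*+p)(u'+p)}\le F_\varphi(u_*)-F_\varphi(u')=F_\varphi(u_*)\le\frac{N^2D^2p}{u_*(u_*+p)}.
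$$

Inserting Eq. (A.3) and $u'+p=u_*+p-D'$ gives

$$
D'\left[u_*(u+p)^2+pD^2\right]\le pD^2(u_*+p).
$$

The bracket equals $(u_*+p)(pu_*+u^2)$. Therefore $D'\le D^2/u_*$, that is, $r'\le r^2$. By induction,

$$
r_k\le r_0^{2^k}\le q_k\le\tfrac12. \tag{A.5}
$$

### A.3 The neglected element

The 1–3 rotation satisfies $s/c=(u'+p)/\beta$. With Eq. (A.3), Eq. (3.5) takes the two equivalent forms

$$
\epsilon=s\cos\varphi\,\frac{b_s\Delta}{u+\Delta}\,\frac{u'-u}{u'+p}=c\,\frac{\gamma}{\beta}\,(u'-u). \tag{A.6}
$$

The first form gives $0\le\epsilon\le b_sr_k$. For option (i), Eqs. (A.2) and (A.5) give $r_k\le q_ku_*/\Delta$, so that $\epsilon\le\kappa q_ku_*$. For option (ii), the same inequality follows from the second form, since $\gamma/\beta\le b_s/b_a$. Using $u=u_k\ge(1-q_k)u_*$, we obtain in both cases

$$
\epsilon\le q_kb_s,\qquad \frac{\epsilon}{u}\le\frac{\kappa q_k}{1-q_k}. \tag{A.7}
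$$

For option (i) and $k=0$, Eq. (A.1) gives more:

$$
\frac{\kappa^2u^2}{u+\Delta}=F_\varphi(u')-F_\varphi(u)\ge(u'-u)\left(1+\frac{\beta^2}{(u'+p)^2}\right)=\frac{u'-u}{s^2}.
$$

Inserting this in Eq. (A.6) yields $\epsilon\le(\kappa s)^3\Delta^2u/(u+\Delta)^2$. Hence

$$
\epsilon\le\tfrac14\kappa^2s^3b_s,\qquad \epsilon/u\le(\kappa s)^3. \tag{A.8}
$$

### A.4 The gap

Let $B$ be the upper $2\times2$ block of Eq. (3.4), with eigenvalues $\tilde\lambda_1\le\tilde\lambda_2$. Interlacing gives $\tilde\lambda_1\ge\lambda_1$. The trace of $\mathcal H''$ then gives $\tilde\lambda_2\le\lambda_2+u_*-u'\le u_*-u'$. Since $r\le1/2$,

$$
u'-\tilde\lambda_2\ge2u'-u_*\ge(1-2r^2)u_*\ge(1-r)u_*=u. \tag{A.9}
$$

### A.5 The evolution operator

The last step is a standard averaging argument. Write $\mathcal H''=\mathcal H_0+V$, where $V=\epsilon(e_2e_3^\dagger+e_3e_2^\dagger)$ and $e_i$ are the basis vectors. Define

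$$
z=\epsilon\,(u'-B)^{-1}e_2,\qquad Y=ze_3^\dagger-e_3z^\dagger.
$$

Then $[Y,\mathcal H_0]=V$, and Eq. (A.9) gives $\|Y\|\le\epsilon/u$. With $\tau=L/2E$,

$$
\frac{d}{d\tau}\left[e^{i\mathcal H_0\tau}(1-Y)e^{-i\mathcal H''\tau}\right]=i\,e^{i\mathcal H_0\tau}\,YV\,e^{-i\mathcal H''\tau}.
$$

Integrating, and using unitarity, we find

$$
\|S-S^{\rm eff}\|\le\frac{\epsilon}{u}\,(2+\epsilon\tau).
$$

Eqs. (A.7) and (A.8) now give Eqs. (5.2) and (5.5).

For unit vectors $f,g$ and a flavor projector $\Pi$,

$$
f^\dagger\Pi f-g^\dagger\Pi g=\mathrm{Re}\left[(f-g)^\dagger(\Pi-\tfrac12)(f+g)\right].
$$

The right-hand side is at most $\|f-g\|$ in magnitude, which proves the first inequality of Eq. (5.3). The second follows from $|\sqrt P-\sqrt{P^{\rm eff}}|\le\|S-S^{\rm eff}\|$.

## B The Size of $\kappa$

We take $\sigma=+1$; the other case follows from $K\to-K$. Let $K$ have eigenvalues $k_1\le k_2<k_3$, and let $v_3$ be the unit eigenvector for $k_3$. Define

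$$
G=k_3-k_2,\qquad \zeta=\frac{k_2-k_1}{G},\qquad w=|\langle\nu_e|v_3\rangle|^2,\qquad \Gamma=1-w(1+\zeta),
$$

and assume $\Gamma>0$.

The lower level $d_s=d-\Delta$ lies in $[k_1,k_2]$ by interlacing. Evaluating $K$ on the normalized $\mu$–$\tau$ projection of $v_3$ gives

$$
d\ge k_1+(1-w)(k_3-k_1)=k_2+\Gamma G.
$$

Hence $\Delta\ge\Gamma G$.

The lower eigenvector $n$ of the $\mu$–$\tau$ block obeys $Kn=d_sn+b_s\nu_e$. This implies $|\langle v_3|n\rangle|^2=b_s^2w/(k_3-d_s)^2\le b_s^2w/G^2$. Computing $\langle n|(K-k_1)(K-k_2)|n\rangle$ in two ways gives

$$
b_s^2-(d_s-k_1)(k_2-d_s)=|\langle v_3|n\rangle|^2G^2(1+\zeta)\le b_s^2w(1+\zeta).
$$

Since $(d_s-k_1)(k_2-d_s)\le\zeta^2G^2/4$, we conclude that

$$
b_s\le\frac{\zeta G}{2\sqrt\Gamma},\qquad \frac{b_s}{\Delta}\le\frac{\zeta}{2\Gamma^{3/2}}. \tag{B.1}
$$

To bound $s$, note that $K$ differs from $\tfrac12(k_1+k_2)+G(1+\zeta/2)v_3v_3^\dagger$ by a matrix of norm $\zeta G/2$. This bounds $\beta\le(b_s^2+b_a^2)^{1/2}$. Using also $K_{ee}\le k_2+wG$ and $\tan\theta_{13}^{\rm eff}=\beta/(u'-h)$ with $u'>0$, we get

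$$
\tan\theta_{13}^{\rm eff}\le\frac{(1+\zeta/2)\sqrt{w(1-w)}+\zeta/2}{\Gamma-w-|A_{CC}|/G}, \tag{B.2}
$$

whenever the denominator is positive.

Now let $\delta M$ be Hermitian with $\|\delta M\|\le x=2.6$ meV. By Weyl's inequality, each eigenvalue of $\mathcal M$ lies within $x$ of the corresponding $m_i$. Projecting the eigenvalue equation for $v_3$ on the vacuum states $\nu_1$ and $\nu_2$ gives

$$
\sqrt w\le\sin\theta_{13}+\frac{x}{\min_{i=1,2}|m_3-m_i|-x}.
$$

The masses are $(0,\,8.65,\,50.13)$ meV for normal ordering and $(49.08,\,49.84,\,0)$ meV for inverted ordering. They lead to the following bounds, from which Tab. 1 follows.

| Bound | Normal ordering | Inverted ordering |
|---|---|---|
| $G\ge$ | $2.132\times10^{-3}\,{\rm eV}^2$ | $2.153\times10^{-3}\,{\rm eV}^2$ |
| $\zeta G\le$ | $1.267\times10^{-4}\,{\rm eV}^2$ | $5.90\times10^{-4}\,{\rm eV}^2$ |
| $\zeta\le$ | 0.0595 | 0.275 |
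| $w\le$ | 0.047 | 0.0422 |
| $\Gamma\ge$ | 0.950 | 0.946 |
| $\kappa\le$ | 0.0322 | 0.150 |
| $b_s\le$ | $6.6\times10^{-5}\,{\rm eV}^2$ | $3.1\times10^{-4}\,{\rm eV}^2$ |
| $s\le$, for $\lvert A_{CC}\rvert\le2\times10^{-4}\,{\rm eV}^2$ | 0.294 | 0.412 |

For the example of Sec. 4.2, we apply the same estimates to $UMU^\dagger$ with $\nu_\mu$ in place of $\nu_e$. Here $w=0.460$, $\zeta=0.209$ and $\Gamma=0.444$, so Eq. (B.1) gives $b_s^2\le0.025\,G^2$. The sum $b_s^2+b_a^2$ is the variance of the mass in the state $\nu_\mu$, which is at least $w(1-w)G^2>0.24\,G^2$. Hence $b_a>b_s$. Finally $b_s\neq0$, since otherwise some $U_{\mu i}$ would vanish.

## C Derivation of the Resonance Conditions

We again take $\sigma=+1$. Since $b_s$, $b_a$ and $\Delta$ are nonzero, $\lambda_1<-\Delta<\lambda_2<0<u_*$. The eigenvector for an eigenvalue $\lambda$ is $\big(1,\ b_s/(\lambda+\Delta),\ b_a/\lambda\big)$.

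### C.1 The atmospheric resonance

At $u=u_*$ we have $|U_{e3}|^2=1/(1+N^2)$, with $N$ as in App. A.2. As $u_*$ runs over $(0,\infty)$, $N$ decreases from $\infty$ to $0$, and $h=u_*-\Sigma(u_*)$ increases over the whole real line. There is thus exactly one point with $N=1$.

At that point $u_*+\Delta=b_s/\sin\varphi$ and $u_*=b_a/\cos\varphi$. Moreover, $h=u_*-N^2(u_*+p)=-p$. This is Eq. (4.1).

### C.2 The solar resonance

As $h\to-\infty$, $|U_{e1}|\to1$. As $h\to+\infty$, $|U_{e1}/U_{e2}|\to b_s/b_a<1$. A resonance therefore exists by continuity.

At any resonance, put $p_s=(\lambda_1+\Delta)(\lambda_2+\Delta)<0$ and $p_a=\lambda_1\lambda_2>0$. The two eigenvectors are orthogonal and have equal norms, so

$$
1+\frac{b_s^2}{p_s}+\frac{b_a^2}{p_a}=0,\qquad \frac{b_s^2(\lambda_1+\lambda_2+2\Delta)}{p_s^2}+\frac{b_a^2(\lambda_1+\lambda_2)}{p_a^2}=0.
$$

Because $\lambda_1+\lambda_2<0$, the second equation forces $\lambda_1+\lambda_2=-2\Delta\cos^2\psi$ for some $\psi\in(0,\pi/2)$. It then reads $p_s=-(b_s/b_a)\,p_a\tan\psi$. Substituting in the first equation gives

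$$
p_a=b_a(b_s\cot\psi-b_a),\qquad p_s=b_s(b_a\tan\psi-b_s).
$$

Positivity of $p_a$ implies $\tan\psi<b_s/b_a<1$. The identity

$$
p_s-p_a=\Delta(\lambda_1+\lambda_2)+\Delta^2=-\Delta^2\cos2\psi
$$

now becomes Eq. (4.3). The left-hand side of that equation is strictly decreasing on $(0,\pi/4)$, so $\psi$ is unique.

The determinant and trace of Eq. (2.6) give $u_*=b_a^2\Delta/p_a$ and $h=u_*-\Delta\cos2\psi$. This is Eq. (4.2), and it shows that the resonance is unique.

Finally, $d(\lambda_2-\lambda_1)/dh=|U_{e2}|^2-|U_{e1}|^2$. This derivative changes sign only at the resonance, from negative to positive, so the splitting has its global minimum there.
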